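\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[superscript,biblabel]{cite}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\title{Optimal rates for simultaneous quantum and classical signal transmission on the same optical pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\textbf{A coherent receiver can recover classical data and a continuous-variable quantum key from the same optical pulses. This has been demonstrated over 25\,km of fibre with three data bits per pulse, but it has not been known how much data and key the pulses can carry together. Here we determine the exact trade-off for coherent states and heterodyne detection on a pure-loss fibre, allowing every modulation format, feedback and two-way public discussion. With excess noise we find the optimum under the standard reverse-reconciliation key formula. We also prove that a coded data layer can be added to a heterodyne key distribution protocol while preserving composable security against general attacks, at a cost of a fixed number of key bits per block. At the mean power and key rate of the 25\,km demonstration, the optimum is 5.95 data bits per pulse. For arbitrary quantum receivers, with discussion after transmission, we obtain the exact pure-loss trade-off when the transmitted light is a mixture of coherent states, and the trade-off to within a power-independent gap for all other light.}

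Coherent optical communication and continuous-variable quantum key distribution (CV-QKD) both encode information in the quadratures of light, so they can share a transmitter, a receiver and a wavelength. Qi proposed to displace each Gaussian-modulated CV-QKD signal by a classical symbol\cite{Qi2016}. Kumar, Wonfor, Penty, Spiller and White realised this over 25\,km with phase-shift keying up to 8PSK\cite{Kumar2019}.

In these schemes the receiver, Bob, decides each symbol separately and subtracts it. A wrong decision corrupts the key data\cite{QiLim}, so the sender, Alice, uses a few widely spaced symbols. Zaunders \emph{et al.} refined the error model for QPSK and gave a composable finite-size analysis, in which the errors stay in the key data and Bob rescales his outcomes\cite{Zaunders2025}. A recent variant separates the two signals by teleportation, and classical errors again appear as noise\cite{Zaunders2026}. These works evaluate particular protocols and give no upper bound on what other protocols could do.

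Limits are known for each task alone. Let $g(x)=(x+1)\log(x+1)-x\log x$, with all logarithms in base 2. A pure-loss channel of transmittance $T$, used with $N$ photons per pulse, has classical capacity\cite{Giovannetti} $g(TN)$. Its secret key capacity with two-way discussion was recently shown\cite{Pirandola2026,Falco} to be $g(N)-g((1-T)N)$. Wilde, Hayden and Guha treated the two tasks together without a return channel\cite{WHG}. Their key rate vanishes for $T\le1/2$, that is, beyond about 15\,km. Longer links need public messages from Bob, and to our knowledge the trade-off has not been determined in that setting.

We first describe a layered protocol and reduce its security to that of ordinary CV-QKD. We then prove that it is optimal for coherent states and heterodyne detection, and finally allow general quantum devices. The proofs are in Methods.

\section*{Result and Discussion}

Alice sends a coherent state $|X\rangle$ through a fibre of transmittance $0<T<1$ and excess noise $\xi$. We write $\tau=1-T$. Bob has a trusted heterodyne detector with efficiency $\eta$ and electronic noise $V_{el}$, where noises are in units of the shot noise $N_0$. His normalised outcome is
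\begin{equation}
Y=\sqrt{s}\,X+Z,\qquad s=\frac{\eta T}{1+V_{el}+\eta T\xi/2},
\label{link}
\end{equation}
where $Z$ is circular complex Gaussian with $\E|Z|^2=1$. Let $E$ be the environment of the fibre, held by Eve. Gaussian modulation with $v$ photons per pulse, or quadrature variance $V_A=2v$, gives $I(X;Y)=\log(1+sv)$. We denote the corresponding Holevo information $I(Y;E)$ by $\chi(v)$. This is the usual $\chi_{BE}$, a continuous function of $v$ given by symplectic eigenvalues\cite{Kumar2019}. For $\xi=0$ Eve holds $|\sqrt\tau X\rangle$, and the variance of $X$ given $Y$ is $v/(1+sv)$, so
\begin{equation}
\chi(v)=g(\tau v)-g\!\left(\frac{\tau v}{1+sv}\right).
\label{chi}
\end{equation}

Let $\Pi$ be any QKD protocol in which Alice sends $n$ pulses, Bob heterodynes them all, and classical post-processing then gives an $\ell$-bit key or an abort. Take any code that maps a message $m$ to amplitudes $u_1(m),\dots,u_n(m)$, and an integer $0<t<\ell/2$. The \emph{layered protocol} combines Qi's displacement with superposition coding\cite{Cover}:
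\begin{enumerate}
\item Alice displaces the $i$th pulse of $\Pi$ by $u_i(m)$.
\item Bob decodes an estimate $\hat m$. He may release it frame by frame during transmission.
\item Bob announces a random linear hash function with $t$ output bits, and its value on $\hat m$. They abort if Alice's value on $m$ differs.
\item Bob subtracts $\sqrt s\,u_i(\hat m)$ from his outcomes, and they run the post-processing of $\Pi$.
\item They shorten the key to $\ell-2t$ bits with a random Toeplitz matrix chosen by Bob.
\end{enumerate}
The last step is there because the success of decoding depends on Bob's raw outcomes, and may therefore tell Eve something about the key.

\medskip
\noindent\textbf{Theorem 1.} \emph{If $\Pi$ is $\varepsilon_c$-correct and $\varepsilon_s$-secret against all attacks, then for every code and decoder the layered protocol is $(\varepsilon_c+2^{-t})$-correct and $(\varepsilon_s+2^{1-t})$-secret against all attacks. This holds even if Eve chooses $m$ and sees Bob's decisions as he releases them. On the link (\ref{link}), the abort probability exceeds that of $\Pi$ by at most $\Pr(\hat m\ne m)$.}
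\medskip

With $t=40$ the data layer costs 80 key bits per block, whatever the block length. Classical errors contribute no noise term, and the constellation need not be symmetric. An existing proof for $\Pi$, such as Leverrier's for Gaussian modulation\cite{Leverrier}, carries over with its own device assumptions.

To ask what is optimal, consider general protocols that use $n$ pulses with mean photon number at most $N$ per pulse. Alice conveys a uniform $k$-bit message $M$, and the two parties produce $\ell$-bit keys. They have an authenticated public channel, which Bob may use freely. Alice's public messages have prescribed lengths adding up to $f$ bits. These are deducted from the data, since she could otherwise send $M$ publicly. With $k,f,\ell=O(n)$, the rates are
\[
R=(k-f)/n,\qquad K=\ell/n .
\]
Eve holds the environment, the public transcript and $M$. A pair $R,K\ge0$ is \emph{achievable} if it is approached as $n\to\infty$ with vanishing decoding error and vanishing trace distance from a perfect key. Collecting the environment is one of the attacks that QKD must withstand, so upper bounds in this model also apply to QKD. For reconciliation efficiency $0<\beta\le1$, define
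\begin{equation}
R(v)=\log\frac{1+sN}{1+sv},\qquad K_\beta(v)=\beta\log(1+sv)-\chi(v).
\label{rates}
\end{equation}

\medskip
\noindent\textbf{Theorem 2.} \emph{Let Alice send coherent states and let Bob use the detector (\ref{link}).}

\emph{(a) Let $\xi=0$. Allow any modulation and any classical processing, with two-way discussion between pulses and afterwards. Then $(R,K)$ is achievable if and only if $R\le R(v)$ and $K\le K_1(v)$ for some $v\in[0,N]$.}

\emph{(b) Let $\xi\ge0$. For every joint distribution of $M$ and the amplitudes $X^n$ that obeys the power limit, there is a $v\in[0,N]$ with}
\[
I(M;Y^n)\le nR(v),\qquad \beta I(X^n;Y^n|M)-I(Y^n;E^n|M)\le nK_\beta(v).
\]
\emph{The layered protocol achieves $(R(v),K_\beta(v))$ whenever $K_\beta(v)\ge0$.}
\medskip

The main content is the upper bound. It rests on Lemma 1 in Methods: among all modulations that give Bob the same mutual information, the Gaussian one leaves Eve the least Holevo information. The familiar extremality theorem fixes a covariance matrix and finds the worst attack\cite{GarciaCerf}. Here the channel is fixed and the variance of the modulation is free. This form is needed because the data rate lost to the key layer is set by its mutual information.

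For $\xi=0$, inserting $g(x)=\int_0^1\log(1+x/z)\,dz$ in (\ref{chi}) gives the slope of the boundary,
\[
-\frac{dK}{dR}=\int_0^1\frac{z^2(1+sv)}{(z+\tau v)(z+\tau v+zsv)}\,dz .
\]
It falls from 1 at $v=0$ towards 0 as $v$ grows. The first key bits thus cost one data bit each, and later ones cost more.

Better devices move the boundary. Suppose that, for each message $m$, Alice prepares any $n$-mode state $\rho_m$, keeps its purification and sends the modes through a pure-loss fibre. Afterwards both parties may use arbitrary quantum operations and two-way discussion. We call the light \emph{classical} if every $\rho_m$ is a mixture of coherent states. Alice may still be entangled with such light. The class includes all coherent-state protocols, and displaced halves of two-mode squeezed states\cite{Zaunders2026,WHG}.

\medskip
\noindent\textbf{Theorem 3.} \emph{(a) With classical light, $(R,K)$ is achievable if and only if, for some $v\in[0,N]$,}
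\begin{equation}
R\le g(TN)-g(Tv),\qquad K\le g(v)-g(\tau v).
\label{ultimate}
\end{equation}
\emph{(b) With arbitrary light, every achievable pair satisfies (\ref{ultimate}) for some $v\in[0,N]$ once $g(T/\tau)$ is added to the bound on $R$.}
\medskip

The end points $v=0$ and $v=N$ are the two known capacities. At the same data rate, the codes without a return channel\cite{WHG} give key rate $\max\{0,g(Tv)-g(\tau v)\}$, which is strictly smaller for every $v>0$. The gap in (b) does not depend on $N$ and vanishes at long distance. For large $v$, the key rate in (\ref{ultimate}) falls short of the repeaterless bound\cite{PLOB} $-\log\tau$ by an amount asymptotic to $T\log e/(2\tau v)$. At fixed $T$, coming within $\delta$ of that bound therefore costs at least $\log(1/\delta)-O(1)$ data bits per pulse, whatever light is used in this setting.

\begin{table}[htb]
\centering
\begin{tabular}{lccc}
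\hline
Scheme & $\xi$ & Data (bit/pulse) & Key (bit/pulse)\\
\hline
8PSK demonstration\cite{Kumar2019} & 0.053 & 3 & $K_\beta(2.5)$\\
Layered protocol, Theorem 2(b) & 0.053 & 5.95 & $K_\beta(2.5)$\\
Heterodyne limit, Theorem 2(a) & 0 & 5.96 & 0.10\\
Ideal quantum devices, Theorem 3(a) & 0 & 7.02 & 0.33\\
\hline
\end{tabular}
\caption{\textbf{Rates at equal mean power.} The parameters $T=0.24$, $\eta=0.62$, $V_{el}=0.01$ and $v=2.5$ are those of the 8PSK run. We read its displacement $13\sqrt{N_0}$ as a length in the plane of Bob's measured quadratures, so that $N=v+13^2/(2\eta T)\approx570$. The last three rows are evaluations of (\ref{rates}) and (\ref{ultimate}). Pilot and calibration pulses are not counted.}
\label{table}
\end{table}

Table~\ref{table} compares these limits with the 25\,km demonstration. There the data layer has signal-to-noise ratio $\gamma=s(N-v)/(1+sv)\approx61$, and $R(v)=\log(1+\gamma)$. The data rate can be almost doubled at the same key rate. Alternatively, three bits per pulse need only $\gamma=7$, which is 9.4\,dB less displacement power. The QPSK scheme of Zaunders \emph{et al.}\cite{Zaunders2025} has bit error rate $\frac12\operatorname{erfc}\sqrt{\gamma/2}$, and needs $\gamma\approx36$ to reach $10^{-9}$. At that power the layered protocol carries 5.2 bits instead of 2. These gains come from ordinary channel coding. Theorems 1 and 2 show that they cost no key rate and that no other modulation exceeds them under the same key formula.

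In summary, we have found the optimal trade-off between data and key for a coherent link, together with a protocol that attains it and inherits the security of CV-QKD. The results are theoretical, and the rates in Theorems 2 and 3 are asymptotic. The comparison assumes that the detector stays linear and that $\xi$ does not change with the constellation, which would need to be checked in an experiment. Three questions remain open. With excess noise, post-selection and two-way processing lie outside Theorem 2(b). Theorem 3 does not cover feedback during transmission. We also do not know whether the gap in Theorem 3(b) can be removed.

\section*{Methods}

\textbf{Security of the layered protocol (Theorem 1)}\\
Let $\rho=\sum_j|j\rangle\langle j|\otimes\rho_j$ be the subnormalised state of Alice's key and Eve's system on the event of no abort, and let $\rho_E=\sum_j\rho_j$. A protocol is $\varepsilon_s$-secret if $\frac12\sum_j\|\rho_j-2^{-\ell}\rho_E\|_1\le\varepsilon_s$. It is $\varepsilon_c$-correct if it outputs unequal keys with probability at most $\varepsilon_c$.

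Fix $m$ and an attack $\mathcal A$ on the layered protocol. Define an attack $\mathcal A'$ on $\Pi$ as follows. Eve displaces each pulse from Alice by $u_i(m)$ and runs $\mathcal A$. She supplies $\mathcal A$ with the correct frames of $m$ in place of Bob's decisions, and with a simulated successful hash check. She displaces each pulse entering Bob's detector so that his outcome shifts by $-\sqrt s\,u_i(m)$. This is possible because the detector responds linearly to displacements.

Let $y_i$ be Bob's outcomes in $\Pi$ under $\mathcal A'$. Let $\Omega$ be the event that the decoder, applied to the values $y_i+\sqrt s\,u_i(m)$, returns $m$. For each outcome sequence in $\Omega$, the two experiments apply the same operations to all systems. So the state after step 4, on the event that $\hat m=m$ and there is no abort, equals the state of $\Pi$ under $\mathcal A'$ on $\Omega$ and no abort. Call its blocks $\sigma_j$. Since $\Omega$ is a classical event and $\Pi$ is secret,
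\begin{equation}
0\le\sigma_j\le\rho_j\le2^{-\ell}\rho_E+\Delta_j,\qquad \sum_j\tr\Delta_j\le\varepsilon_s,
\label{dominate}
\end{equation}
where $\Delta_j$ is the positive part of $\rho_j-2^{-\ell}\rho_E$.

Step 5 needs a leftover hash bound that is linear in $\varepsilon_s$. Bounds of this kind were obtained by Regula and Tomamichel\cite{Regula}, and we prove the form we use. Let $\phi$ be the hash, let $D=2^{\ell-2t}$, and put $e_j(\phi,z)=\mathbf 1[\phi(j)=z]-1/D$. For suitable projectors $P_{\phi,z}$ on Eve's system, the trace distance of the hashed state from an ideal one equals
\[
\sum_j\tr\sigma_jG_j,\qquad G_j=\E_\phi\sum_z e_j(\phi,z)P_{\phi,z},\qquad -1\le G_j\le1 .
\]
Distinct keys collide with probability exactly $1/D$. Hence the functions $e_j$ are orthogonal, with norm at most 1, in the inner product $\E_\phi\sum_z$. Bessel's inequality, applied to $(\phi,z)\mapsto P_{\phi,z}|w\rangle$ for an arbitrary vector $|w\rangle$, gives $\sum_jG_j^2\le D$. By (\ref{dominate}) and the Cauchy--Schwarz inequality,
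\[
\sum_j\tr\sigma_jG_j\le\varepsilon_s+2^{-\ell}\sum_j\tr\rho_E|G_j|
\le\varepsilon_s+\Big(2^{-\ell}\sum_j\tr\rho_EG_j^2\Big)^{1/2}\le\varepsilon_s+2^{-t}.
\]
On this branch the keys differ with probability at most $\varepsilon_c$. The remaining branch, in which $\hat m\ne m$ passes step 3, has probability at most $2^{-t}$. It adds at most that amount to each parameter. Finally, on the link (\ref{link}) the variables $Y_i-\sqrt s\,u_i(m)$ have the same joint distribution with Alice's data as in $\Pi$. A union bound gives the claim about aborts. $\square$

\medskip
\noindent\textbf{Gaussian modulation at fixed mutual information}\\
Express Eve's information as a function of Bob's by setting $F(a)=\chi((2^a-1)/s)$ for $a\ge0$.

\medskip
\noindent\textbf{Lemma 1.} \emph{For every $\xi\ge0$, the function $F$ is convex. If $(U,X)$ are classical variables with $\E|X|^2<\infty$ and $|X\rangle$ is sent over the link, then $I(Y;E|U)\ge F(I(X;Y|U))$.}
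\medskip

\noindent\emph{Proof.} We adapt the doubling argument of Geng and Nair\cite{GengNair} to a quantum eavesdropper. Write $a(X)=I(X;Y)$ and $b(X)=I(Y;E)$. Both depend only on the law of $X$, are finite at finite energy, and are unchanged by translations and phase rotations of $X$.

\emph{Step 1: mixing two pulses.} For independent $X_1,X_2$, put
\[
X_+=X_1\cos\theta+X_2\sin\theta,\qquad X_-=-X_1\sin\theta+X_2\cos\theta .
\]
The link is a linear network with zero-mean Gaussian ancillas. Applying this rotation to the two copies of every mode commutes with the network and leaves the state of the ancillas unchanged. Rotating $(Y_1,Y_2)$ and $(E_1,E_2)$ therefore gives the outputs $(Y_\pm,E_\pm)$ of two independent links with inputs $X_\pm$. The rotations are invertible, so the chain rule and data processing give
\begin{align}
a(X_1)+a(X_2)&=I(X_+X_-;Y_+Y_-)=a(X_+)+\E\,a(X_-|Y_+),\label{mixa}\\
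b(X_1)+b(X_2)&=I(Y_+Y_-;E_+E_-)\ge b(X_+)+\E\,b(X_-|Y_+).\label{mixb}
\end{align}
Here $X_-|Y_+$ stands for the conditional law of $X_-$ given the value of $Y_+$. It is again a modulation of coherent states, because $Y_+$ is classical.

\emph{Step 2: convexity.} Take $X_1,X_2$ circular Gaussian with informations $a_1,a_2$. Then $X_+$ is circular Gaussian, and $X_-|Y_+$ is a translate of a fixed circular Gaussian. Choose $\theta$ so that $a(X_+)=(a_1+a_2)/2$. By (\ref{mixa}), $a(X_-|Y_+)$ has the same value. Then (\ref{mixb}) reads $F(a_1)+F(a_2)\ge2F((a_1+a_2)/2)$. Since $F$ is continuous, it is convex.

\emph{Step 3: existence of a maximiser.} For real $c$ and $\mu>0$, consider
\[
J(X)=c\,a(X)-b(X)-\mu\,\E|X|^2 .
\]
We claim that $J$ is upper semicontinuous under weak convergence of laws. The state of $(Y,E)$ given $X=x$ is trace-norm continuous in $x$, so weak convergence of inputs gives trace-norm convergence of outputs. Relative entropy is lower semicontinuous\cite{OhyaPetz}, and hence so are $a$ and $b$. So is $\E|X|^2$, and this proves the claim for $c\le0$. For $c>0$, let $\Gamma_w$ be the circular Gaussian law of variance $w$. Then
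\[
a(X)=-D(P_Y\|\Gamma_w)+\log\frac we+\frac{\log e}{w}\big(1+s\,\E|X|^2\big),
\]
and the claim follows on taking $w\ge cs\log e/\mu$.

Also $J(X)\le|c|\log(1+s\,\E|X|^2)-\mu\,\E|X|^2$. A maximising sequence therefore has bounded energy and a weakly convergent subsequence. Thus $J$ attains its maximum $J_*$. Every maximiser has zero mean, since centring would otherwise increase $J$.

\emph{Step 4: a Gaussian maximiser.} Let $X_1,X_2$ be independent maximisers and take $\theta=\pi/4$. The rotation conserves energy, so (\ref{mixa}) and (\ref{mixb}) give
\[
2J_*\le J(X_+)+\E\,J(X_-|Y_+)\le J(X_+)+J_* .
\]
Hence $X_+$ is a maximiser. Choosing $X_2$ with the law of $iX_1$ produces a maximiser with $\E X^2=0$. By iteration, the normalised sum of $2^r$ independent copies of it is a maximiser for every $r$. These sums converge weakly to a circular Gaussian, which is a maximiser by semicontinuity. Therefore $J_*\le\sup_{a\ge0}[ca-F(a)]$.

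\emph{Step 5: conclusion.} Let $a_0=I(X;Y|U)$. If $a_0=0$, then $X$ is a function of $U$ and the lemma holds with equality. Otherwise let $c$ be the slope of a supporting line of $F$ at $a_0$, so that the supremum in Step 4 is $ca_0-F(a_0)$. Letting $\mu\to0$ gives $b(X')\ge F(a_0)+c\,(a(X')-a_0)$ for every finite-energy $X'$. Apply this to the law of $X$ given $U$, and average. $\square$

\medskip
\noindent\textbf{Rates with heterodyne detection (Theorem 2)}\\
\emph{Achievability.} Use Gaussian key modulation with $v$ photons, and codewords of energy at most $n(N-v)$. The decoder sees Gaussian noise of variance $1+sv$, so Shannon's theorem allows every rate below $R(v)$. After the codeword is subtracted, the data are those of Gaussian-modulated CV-QKD, with Eve's modes displaced by amounts known to her. The Devetak--Winter theorem\cite{DW} gives the key rate $K_1(v)\ge K_\beta(v)$ with messages from Bob only.

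\emph{Upper bound in (b).} Put $U_i=(M,Y_1,\dots,Y_{i-1})$ and $a_i=I(X_i;Y_i|U_i)$, and let $\bar a$ be the mean of the $a_i$. The Gaussian capacity formula and concavity give
\begin{equation}
n\bar a\le\sum_iI(X_i;Y_i)\le n\log(1+sN).
\label{power}
\end{equation}
So $\bar a=\log(1+sv)$ for some $v\in[0,N]$. The chain rule gives $I(X^n;Y^n|M)=n\bar a$, and hence $I(M;Y^n)=I(X^n;Y^n)-n\bar a\le nR(v)$. By Lemma 1,
\[
I(Y^n;E^n|M)\ge\sum_iI(Y_i;E_i|U_i)\ge\sum_iF(a_i)\ge nF(\bar a)=n\chi(v).
\]

\emph{Upper bound in (a).} Let $L_A,L_B$ be the keys and $C$ the transcript, and let both errors be at most $\varepsilon$. Fano's inequality and the continuity bound for conditional entropy\cite{Winter} give
\begin{equation}
(1-\varepsilon)k-1\le I(M;\hat M),\qquad
(1-3\varepsilon)\ell-3\le H(L_A|E^nCM)-H(L_A|L_B).
\label{fano}
\end{equation}
Let $W$ be Alice's private randomness. At any moment, let $B$ be Bob's private randomness and outcomes so far, $C$ the transcript so far, and $E$ the modes Eve has collected. In the manner of the classical key agreement converse\cite{Maurer}, we follow the two quantities
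\[
\Phi=I(W;B|ECM),\qquad\Psi=I(M;BC).
\]
Both start at zero. At the end, $\Psi\ge I(M;\hat M)$, and $\Phi\ge I(L_A;L_B|E^nCM)$, which is at least the last expression in (\ref{fano}).

A public message is a function of $(W,M,C)$ or of $(B,C)$. By the chain rule it cannot increase $\Phi$. Bob's messages leave $\Psi$ unchanged, and Alice's increase it by at most $f$ in total.

Now consider pulse $i$, whose amplitude $X_i$ is a function of $(W,M,C)$. This time put $U_i=(B,C,M)$, taken just before the pulse, and $a_i=I(X_i;Y_i|U_i)$. The increase of $\Psi$ is
\[
I(M;Y_i|BC)\le I(U_i;Y_i)=I(X_i;Y_i)-a_i .
\]
The new value of $\Phi$ is
\[
I(W;B|EE_iCM)+I(W;Y_i|EE_iU_i).
\]
The first term is at most $I(WE_i;B|ECM)=\Phi$, because the state $|\sqrt\tau X_i\rangle$ of $E_i$ is determined by $(W,M,C)$. Since $\xi=0$, the outcome $Y_i$ is independent of $(W,E,E_i,U_i)$ given $X_i$. So the second term is at most
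\[
I(WE;Y_i|E_iU_i)=I(X_i;Y_i|E_iU_i)=a_i-I(Y_i;E_i|U_i)\le a_i-F(a_i).
\]
Inequality (\ref{power}) still holds and defines $v$ as before. Summing over the pulses and using the convexity of $F$, we end with $\Psi\le f+nR(v)$ and $\Phi\le nK_1(v)$. Combine these with (\ref{fano}), and let $n\to\infty$ and $\varepsilon\to0$ along a subsequence on which $v$ converges. $\square$

\medskip
\noindent\textbf{Rates with general quantum devices (Theorem 3)}\\
Let $\mathcal L_x$ be the pure-loss channel of transmittance $x$ acting on each mode, and $S$ the von Neumann entropy. Let $K_D(\rho)$ be the key per copy that can be distilled with two-way discussion when Alice holds a purification of $\rho$, Bob the transmitted modes and Eve the lost modes. We use three known results.
\begin{itemize}
\item[(i)] \emph{Entropy photon-number inequality}, with vacuum in one port. If a finite-energy state on $p$ modes has $S(\rho)=p\,g(v)$, then $S(\mathcal L_x(\rho))\ge p\,g(xv)$. This was conjectured by Guha, Shapiro and Erkmen\cite{Guha} and proved in a recent preprint\cite{EPnI}. Theorems 1 and 2 do not depend on it.
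\item[(ii)] \emph{Privacy test}\cite{WTB,Falco}. Suppose that local operations and public discussion turn a pure state $|\psi\rangle_{ABE}$ into an $\ell$-bit key with error $\varepsilon$. Then there is an operator $0\le\Lambda\le1$ on $AB$ with $\langle\psi|\Lambda|\psi\rangle\ge(1-\varepsilon)^2$ and with expectation at most $2^{-\ell}$ in every product state. It is the privacy test of the output, pulled back through the protocol.
\item[(iii)] \emph{Key capacity}\cite{Pirandola2026,Falco}. With mean photon number at most $N$, every achievable key rate satisfies $K\le g(N)-g(\tau N)$.
\end{itemize}
Result (iii) bounds the key by the energy of the light. We need a bound by its entropy, because the energy spent on data must not count. The next lemma provides this. For thermal states it follows from (iii), whose proof also exploits states that a beam splitter divides into products\cite{Falco}.

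\medskip
\noindent\textbf{Lemma 2.} \emph{If $\rho$ is a finite-energy mixture of $n$-mode coherent states, then $K_D(\rho)\le S(\rho)-S(\mathcal L_\tau(\rho))$.}
\medskip

\noindent\emph{Proof.} Put $S_A=S(\rho)$ and $S_E=S(\mathcal L_\tau(\rho))$. Suppose that $r$ copies give $\ell$ key bits, with error vanishing as $r\to\infty$. Write $\rho^{\otimes r}=\int|x\rangle\langle x|\,dP(x)$. Purifications differ only by an isometry on Alice's side. We may thus take her space to be $L^2(P)$, and $|\psi\rangle$ to be the function $x\mapsto|\sqrt Tx\rangle_B|\sqrt\tau x\rangle_E$.

Fix $\delta>0$, and let $Q_A$ and $Q_E$ be the typical projectors of the marginals of Alice and Eve. Their probabilities tend to 1, and
\[
d=\operatorname{rank}Q_A\le2^{r(S_A+\delta)},\qquad Q_E\psi_EQ_E\le2^{-r(S_E-\delta)} .
\]
Let $q_1,\dots,q_d$ be an orthonormal basis of the range of $Q_A$, and set $|\alpha_x\rangle=\sum_j\overline{q_j(x)}\,|q_j\rangle$. Then
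\[
Q_A|\psi\rangle=\int|\alpha_x\rangle|\sqrt Tx\rangle|\sqrt\tau x\rangle\,dP(x),\qquad\int\|\alpha_x\|^2dP(x)=d .
\]
Take $\Lambda$ from (ii). The vectors $Q_A|\psi\rangle$ and $Q_E|\psi\rangle$ differ from $|\psi\rangle$ by $o(1)$ in norm, so $\langle\psi|Q_E\Lambda Q_A|\psi\rangle\to1$. On the other hand, $\Lambda^2\le\Lambda$ and the Cauchy--Schwarz inequality give
\begin{align*}
|\langle\psi|Q_E\Lambda Q_A|\psi\rangle|
&\le\int\big\|{}_E\langle\sqrt\tau x|Q_E|\psi\rangle\big\|\;\big\|\Lambda|\alpha_x\rangle|\sqrt Tx\rangle\big\|\,dP(x)\\
&\le2^{-r(S_E-\delta)/2}\;2^{-\ell/2}\sqrt d .
\end{align*}
Hence $\ell\le r(S_A-S_E+2\delta)+o(1)$, and $\delta$ is arbitrary. $\square$

\medskip
\emph{Upper bound in (a).} Alice's public messages add at most $f$ bits to Bob's information about $M$, and no other step after transmission adds any. The Holevo bound and the maximal entropy of thermal light give
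\begin{equation}
I(M;\hat M)\le f+n\,g(TN)-\E_mS(\mathcal L_T(\rho_m)).
\label{holevo}
\end{equation}
For a fixed $m$, the parties could repeat the protocol on many copies and apply the Devetak--Winter theorem to its outputs. Conditional on $M=m$, this shows that $H(L_A|E^nC)-H(L_A|L_B)\le K_D(\rho_m)$. Averaging over $m$ and using (\ref{fano}), with $H(L_A|L_BM)\le H(L_A|L_B)$, we get
\begin{equation}
(1-3\varepsilon)\ell-3\le\E_mK_D(\rho_m).
\label{key}
\end{equation}
Define $v$ by $\E_mS(\rho_m)=n\,g(v)$. The power limit implies $v\le N$. Applying (i) to the state $\bigotimes_m\rho_m$ on $n2^k$ modes gives $\E_mS(\mathcal L_x(\rho_m))\ge n\,g(xv)$. Use this with $x=T$ in (\ref{holevo}), and with $x=\tau$ in (\ref{key}) after Lemma 2. In the limit we obtain (\ref{ultimate}).

\emph{Upper bound in (b).} Inequalities (\ref{holevo}) and (\ref{key}) hold for any light. Let $\rho'_m$ be $\rho_m$ displaced by a random vector $\zeta$ with independent circular Gaussian entries of variance 1. This state is a mixture of coherent states, weighted by the Husimi function of $\rho_m$. Alice can purify it while keeping a record of $\zeta$. If she measures and announces that record, Bob can undo the displacement. Hence $K_D(\rho_m)\le K_D(\rho'_m)$.

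Bob's modes are displaced by $\sqrt T\zeta$. He would receive the same state if $\rho_m$ were sent unchanged and $|\sqrt{T/\tau}\,\zeta\rangle$ entered the vacuum port of the fibre. By data processing,
\[
S(\mathcal L_T(\rho'_m))-S(\mathcal L_T(\rho_m))=I(\zeta;B)\le n\,g(T/\tau).
\]
Now define $v$ from the states $\rho_m'$ and argue as in (a). This gives the claimed inequalities with some $v\le N+1$. If $v>N$, replace it by $N$. The bound on $R$ becomes weaker, and the bound on $K$ holds by (iii).

\emph{Achievability.} We use trade-off coding\cite{DevetakShor,WHG}, followed by reverse distillation. Alice prepares $n$ two-mode squeezed states with $v$ photons per arm. She displaces the outgoing arms by a codeword of energy at most $n(N-v)$. Bob receives displaced thermal states, and Gaussian codewords have Holevo information $g(TN)-g(Tv)$ per pulse. Below this rate a collective measurement identifies the message with vanishing error\cite{Holevo}. By the gentle measurement lemma, it changes the joint state by a vanishing amount. Bob then undoes the displacement. The parties are left with $n$ lossy two-mode squeezed states, from which messages from Bob alone distil\cite{RCI} $g(v)-g(\tau v)$ key bits per pulse. $\square$

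\end{document}
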